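\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsthm, amsmath, amsfonts, amssymb}

\subjclass[2020]{primary 03C35, 20B27; secondary 03C15, 22F50, 05C05}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Elem}{Elem}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mA}{\mathbb A}
\newcommand{\mB}{\mathbb B}
\newcommand{\mZ}{\mathbb Z}

\title{A $G$-finite Structure without the Small Index Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A countable $\omega$-categorical structure is called \emph{$G$-finite} if the pointwise stabiliser of each finite set has a smallest open subgroup of finite index. We show that $G$-finiteness does not imply the small index property. Our example has a finite relational signature, and none of these stabilisers has a proper open subgroup of finite index; nevertheless, every metrisable profinite group is an abstract quotient of its automorphism group. From this, we also obtain two $G$-finite structures that are not bi-interpretable, although they have isomorphic automorphism groups and isomorphic monoids of elementary self-embeddings. The construction is based on finite covers of the homogeneous unrooted binary tree.
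\end{abstract}

\maketitle

\section{Introduction}
A countable structure $M$ has the \emph{small index property} if every subgroup of $\Aut(M)$ of index less than $2^{\aleph_0}$ is open, that is, contains the pointwise stabiliser $\Aut(M)_F$ of a finite set $F$. The property holds, for example, for
\begin{itemize}
\item the countable set without structure~\cite{DNT};
\item the order of the rationals and the countable atomless Boolean algebra~\cite{Truss};
\item the random graph and all $\omega$-stable $\omega$-categorical structures~\cite{HHLS}.
\end{itemize}
Its main use is in reconstruction. Two countable $\omega$-categorical structures are bi-interpretable if and only if their automorphism groups are isomorphic as topological groups~\cite{AZ}, and the small index property allows one to read off the topology from the abstract group.

The property can fail for $\omega$-categorical structures. Cherlin and Hrushovski found an example whose automorphism group maps continuously onto $(\mZ_2)^\omega$, a group with many non-open subgroups of index two (see~\cite{Lascar91}). Evans and Hewitt~\cite{EH} replaced $(\mZ_2)^\omega$ by other profinite groups, and obtained $\omega$-categorical structures that have isomorphic automorphism groups but are not bi-interpretable. Bodirsky, Evans, Kompatscher, and Pinsker~\cite{BEKP} extended this to endomorphism monoids and to finite signatures. Recently, Carnevale, Feller, Karl, and Pinsker~\cite{CFKP} announced that both infinite profinite quotients and failures of the small index property occur for homogeneous structures with a finite relational signature.

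To our knowledge, all published counterexamples rely on an infinite profinite quotient. The following condition excludes such quotients, even after naming constants: a countable $\omega$-categorical structure $M$ is \emph{$G$-finite} if for every finite $F\subseteq M$ the group $\Aut(M)_F$ has a smallest open subgroup of finite index. The question whether $G$-finiteness is sufficient for the small index property, or at least for reconstruction, goes back to the work of Lascar~\cite{Lascar82,Lascar91}; see also~\cite{Macpherson,BPP}.

In this article we show that it is sufficient for neither. We construct a $G$-finite structure whose automorphism group has no proper open subgroup of finite index, but has $2^{2^{\aleph_0}}$ subgroups of index two (Corollary~\ref{cor:sip}). We also show that reconstruction fails within the class of $G$-finite structures, both from the automorphism group and from the monoid of elementary self-embeddings (Theorem~\ref{thm:reconstruction}).

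There is a second, stronger notion of $G$-finiteness, which requires that the Lascar Galois group over each finite set be finite (cf.~\cite{Lascar82}). Our main example does not satisfy it, and we do not decide whether it implies the small index property; see Section~\ref{sect:lascar}.

The method of proof is to use approximate homomorphisms in place of continuous ones. For every finite group $\Gamma$ with a conjugation-invariant word metric we find an oligomorphic group that has no non-trivial continuous finite quotient, but has a map onto $\Gamma$ that is multiplicative up to an error of length one. In an infinite product of such groups the errors stay bounded and can be factored out. The idea of combining structures of growing diameter is due to Casanovas, Lascar, Pillay, and Ziegler~\cite{CLPZ}, who used circles with a rotation of finite order to obtain a theory that is not $G$-compact; Ivanov~\cite{Ivanov} gave an $\omega$-categorical version. Circles lead to divisible abelian quotients, which have proper subgroups of countable index, but none of finite index. To reach arbitrary finite groups we work with trees. For $\Gamma=\mZ_2$, our structures are double covers associated with the two-graphs that Cameron~\cite{Cameron} obtained from coloured trees; related cocycles on dendrites appear in the work of Duchesne, Monod, and Wesolek~\cite{DMW}.

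The remaining steps adapt known techniques. We pass from an infinite product to an oligomorphic group as Cherlin and Hrushovski do, and we reduce to a finite signature by Hrushovski's encoding (see Section~7.4 of~\cite{Hodges}, and~\cite{BEKP}). The use of a finite central subgroup with a non-closed complement is taken from~\cite{EH}.

\section{Statement of Main Results}
\label{sect:results}
To state the first result, we have to describe the quotients that appear in it. A \emph{normed group} is a pair $(\Gamma,U)$, where $\Gamma$ is a finite group and $U$ is a generating set that contains $1$ and is closed under inverses and under conjugation. We write $|\gamma|$ for the least $k\geq 0$ such that $\gamma$ is a product of $k$ elements of $U$. An example is the \emph{$k$-cube}, where $\Gamma=(\mZ_2)^k$ and $U$ consists of the vectors with at most one non-zero entry.

Let $\Delta=(\Delta_k,V_k)_{k\geq 1}$ be a sequence of normed groups. An element $(\gamma_k)_k$ of $\prod_k\Delta_k$ is \emph{bounded} if $\sup_k|\gamma_k|$ is finite. The bounded elements form a normal subgroup, and we denote the quotient by $Q(\Delta)$. The monoid of elementary self-embeddings of a structure $M$ is denoted by $\Elem(M)$.

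\begin{theorem}\label{thm:main}
There is a countable $\omega$-categorical structure $\mA$ with a finite relational signature such that the following hold.
\begin{itemize}
\item[(1)] For every finite, possibly empty, set $F$ of elements of $\mA$, the group $\Aut(\mA)_F$ has no proper open subgroup of finite index. In particular, $\mA$ is $G$-finite.
\item[(2)] For every sequence $\Delta$ of normed groups there is a monoid homomorphism from $\Elem(\mA)$ to $Q(\Delta)$ that maps $\Aut(\mA)$ onto $Q(\Delta)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:sip}
The structure $\mA$ does not have the small index property. Moreover, the abstract group $\Aut(\mA)$
\begin{itemize}
\item has $2^{2^{\aleph_0}}$ subgroups of index two,
\item is the union of a countable chain of proper subgroups, and
\item maps onto every metrisable profinite group, and onto $\mathbb R/\mZ$.
\end{itemize}
\end{corollary}

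\begin{theorem}\label{thm:reconstruction}
The structure $\mA$ in Theorem~\ref{thm:main} can be chosen so that there is a countable $G$-finite $\omega$-categorical structure $\mB$ with a finite relational signature and the following properties.
\begin{itemize}
\item[(1)] $\Elem(\mA)$ and $\Elem(\mB)$ are isomorphic as monoids, and $\Aut(\mA)$ and $\Aut(\mB)$ are isomorphic as groups.
\item[(2)] $\Aut(\mA)$ and $\Aut(\mB)$ are not isomorphic as topological groups; equivalently, $\mA$ and $\mB$ are not bi-interpretable.
\end{itemize}
\end{theorem}

\section{Preliminaries}
\label{sect:prelims}
All sets of functions carry the topology of pointwise convergence. We use Fra\"{\i}ss\'e's theorem and the theorem of Ryll-Nardzewski, by which a countable structure $M$ is $\omega$-categorical if and only if $\Aut(M)$ is \emph{oligomorphic}, i.e., has finitely many orbits of $k$-tuples for each $k$. In this case $\Elem(M)$ is the closure of $\Aut(M)$ in $M^M$. We refer to~\cite{Hodges} for these facts.

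\subsection{Connected groups}
Borrowing a term from model theory, we call a topological group \emph{connected} if it has no proper open normal subgroup; the word is never used in its topological sense here. A connected group has no proper open subgroup of finite index, since such a subgroup has only finitely many conjugates, and their intersection is open and normal.

\begin{lemma}\label{lem:closure}
Products and continuous homomorphic images of connected groups are connected. If $\pi\colon H\to K$ is an open surjective homomorphism and both $K$ and $\ker\pi$ are connected, then so is $H$.
\end{lemma}
\begin{proof}
An open normal subgroup contains every connected subgroup. In a product of connected groups it therefore contains each factor, so it is dense; being closed, it is the whole group. The statement about images follows by taking preimages. Finally, an open normal subgroup $N$ of $H$ contains $\ker\pi$, and $\pi[N]$ is open and normal in $K$. Hence $\pi[N]=K$ and $N=H$.
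\end{proof}

Let $\mathcal K$ be a Fra\"{\i}ss\'e class of finite structures and let $A\in\mathcal K$. We say that $\mathcal K$ has \emph{uniform amalgamation over $A$} if for all extensions $B,C\in\mathcal K$ of $A$ with $B\cap C=A$ there is a structure in $\mathcal K$ with domain $B\cup C$ that extends $B$ and $C$ and has the following property: whenever $A\subseteq B',B''\subseteq B$ are substructures and $\phi\colon B'\to B''$ is an isomorphism that fixes $A$ pointwise, then $\phi\cup\id_C$ is an isomorphism between substructures.

\begin{lemma}\label{lem:uniform}
Let $M$ be the Fra\"{\i}ss\'e limit of $\mathcal K$, and let $A$ be a finite substructure of $M$ over which $\mathcal K$ has uniform amalgamation. Then $H:=\Aut(M)_A$ is connected.
\end{lemma}
\begin{proof}
Let $N$ be an open normal subgroup of $H$, and let $h\in H$. Choose a finite substructure $C\supseteq A$ with $H_C\subseteq N$, and a finite substructure $B$ that contains $C$ and $h[C]$. Amalgamate $B$ uniformly with a copy of $C$ over $A$, and embed the result into $M$ over $B$. By homogeneity, the copy of $C$ becomes $k[C]$ for some $k\in H$, and there is an $h'\in H$ that agrees with $h$ on $C$ and fixes $k[C]$ pointwise. Then $h'\in kH_Ck^{-1}\subseteq N$ and $h^{-1}h'\in H_C\subseteq N$, so $h\in N$.
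\end{proof}

\subsection{Binary trees}
A \emph{binary tree on} a finite non-empty set $V$ is a tree with set of leaves $V$ in which all other vertices, the \emph{inner} ones, have degree three. For $|V|=1$ this is a single vertex, and for $|V|=2$ a single edge. For distinct leaves $a,b,c,d$ we write $ab|cd$ if the path from $a$ to $b$ is disjoint from the path from $c$ to $d$. This relation determines the tree up to isomorphism over $V$ (see Chapter~6 of~\cite{SempleSteel}). Its restriction to a non-empty set $W\subseteq V$ belongs to a binary tree on $W$, which is obtained from the subtree spanned by $W$ by suppressing the vertices of degree two.

If a leaf $r$ is chosen as the root, then each inner vertex has one edge leading up, towards $r$, and two edges leading down. For distinct leaves $a,b\neq r$ we write $a\wedge b$ for the lowest vertex above both.

\section{The Proof}
In Section~\ref{sect:covers} we associate a homogeneous structure with each normed group; this is the core of the construction. In Section~\ref{sect:encoding} we encode all these structures in a single $\omega$-categorical one. Theorem~\ref{thm:main} and Corollary~\ref{cor:sip} are proved in Section~\ref{sect:main}, and Theorem~\ref{thm:reconstruction} in Section~\ref{sect:reconstruction}.

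\subsection{Covers of binary trees}
\label{sect:covers}
Fix a normed group $(\Gamma,U)$. When $\Gamma$ acts on a set $X$ from the right, we write $\bar x$ for the orbit of $x$, which we call a \emph{fibre}, and $\bar X$ for the set of fibres.

\begin{definition}\label{def:cover}
A \emph{cover} is a finite non-empty set $X$ together with a free right action of $\Gamma$, a binary tree on $\bar X$, and a function $\beta\colon X^2\to\Gamma$ such that for all $x,y,v,w\in X$ and $\gamma\in\Gamma$:
\begin{itemize}
\item[(C1)] $\beta(x,x)=1$, $\beta(y,x)=\beta(x,y)^{-1}$, and $\beta(x,y\gamma)=\beta(x,y)\gamma$;
\item[(C2)] $\beta(x,y)\beta(y,v)\beta(v,x)\in U$;
\item[(C3)] if $\bar x\bar y|\bar v\bar w$, then $\beta(x,v)\beta(v,y)=\beta(x,w)\beta(w,y)$.
\end{itemize}
\end{definition}

We regard covers as structures with the unary functions $x\mapsto x\gamma$, the binary relations $\beta(x,y)=\gamma$, and the quaternary relation $\bar x\bar y|\bar v\bar w$. Non-empty substructures of covers are covers.

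By (C1) we have $\beta(x\gamma,y\delta)=\gamma^{-1}\beta(x,y)\delta$. So $\beta$ is determined by its values on a transversal of the fibres, and since $U$ is closed under conjugation, it suffices to check (C2) and (C3) there. For each $r\in X$, the set
$$X_r:=\{x\in X : \beta(r,x)=1\}$$
is a transversal that contains $r$. We identify the elements of a transversal with the leaves of the tree.

A \emph{labelling} of a binary tree with root $r$ assigns to each inner vertex and each ordering $(e,e')$ of its two downward edges an element $\lambda(e,e')\in U$, in such a way that $\lambda(e',e)=\lambda(e,e')^{-1}$.

\begin{lemma}\label{lem:labelling}
Let $X$ be a finite free $\Gamma$-set with a binary tree on $\bar X$, let $S$ be a transversal, and choose $r\in S$ as the root. The functions $\beta$ that make $X$ a cover with $X_r=S$ correspond bijectively to the labellings $\lambda$, by the rule that $\beta(x,y)=\lambda(e,e')$ for all $x\in S$ below $e$ and $y\in S$ below $e'$.
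\end{lemma}
\begin{proof}
Suppose that $\beta$ is given. Condition (C2) with $v=r$ shows that $\beta(x,y)\in U$ for all $x,y\in S$. If $x,x'\in S$ are distinct and below $e$, and $y\in S$ is below $e'$, then $xx'|yr$. By (C3),
$$\beta(x,y)\beta(y,x')=\beta(x,r)\beta(r,x')=1 ,$$
so $\beta(x,y)=\beta(x',y)$. The same argument applies to the second variable, and hence the rule defines a labelling.

Conversely, let $\lambda$ be given. Define $\beta$ on $S$ by the rule and by $\beta(x,x)=\beta(r,x)=\beta(x,r)=1$, and extend it to $X$ so that (C1) holds. For distinct $x,y\in S\setminus\{r\}$ and $v\in S$ we then have
\begin{equation}\label{eq:outside}
\beta(x,v)=\beta(y,v)\quad\text{whenever $v$ is not below $x\wedge y$.}
\end{equation}
We check (C2) for $x,y,v\in S$. If two of them are equal, then the product is $1$. Otherwise, after a cyclic permutation, which replaces the product by a conjugate, we have that $x,y\neq r$ and that $v$ is not below $x\wedge y$. By~\eqref{eq:outside} the product equals $\beta(x,y)\in U$.

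For (C3), suppose that $xy|vw$, and remove an edge that separates $\{x,y\}$ from $\{v,w\}$. If $r$ lies on the side of $v$ and $w$, then both sides of the equation in (C3) are $1$ by~\eqref{eq:outside}. If $r$ lies on the side of $x$ and $y$, then~\eqref{eq:outside} gives $\beta(x,v)=\beta(x,w)$ and $\beta(v,y)=\beta(w,y)$. The two constructions are clearly inverse to each other.
\end{proof}

\begin{lemma}\label{lem:amalgamation}
The covers form a Fra\"{\i}ss\'e class that has uniform amalgamation over each of its members.
\end{lemma}
\begin{proof}
Let $B$ and $C$ be covers that extend a cover $A=B\cap C$. We may assume that both extensions are proper. Choose a root $r\in A$. By Lemma~\ref{lem:labelling}, it is enough to specify a labelled tree on the transversal $B_r\cup C_r$.

\emph{Case 1: $A$ has a single fibre.} Remove $r$ from the trees of $B$ and of $C$, and join $r$ and its two former neighbours to a new inner vertex. This vertex receives the label $1$, and all other labels are kept.

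\emph{Case 2: $A$ has at least two fibres.} The tree of $B$ arises from the tree of $A$ by subdividing edges and attaching a subtree to each subdividing vertex, and the same is true for $C$. We carry out both sets of operations, placing on each edge the subdividing vertices of $C$ above those of $B$. Each inner vertex keeps its labels from $B$ or from $C$. At the inner vertices of the tree of $A$ the two labellings agree, because there they are values of $\beta$ on $A$.

In both cases we obtain a cover that extends $B$ and $C$. For $A\subseteq B'\subseteq B$, its substructure on $B'\cup C$ is the result of the same construction applied to $B'$ and $C$. An isomorphism $\phi\colon B'\to B''$ over $A$ fixes $r$, and hence maps the labelled tree on $B'_r$ to the labelled tree on $B''_r$. In Case~2 it maps the subdividing vertices on each edge of the tree of $A$ to subdividing vertices on the same edge. Therefore $\phi\cup\id_C$ is an isomorphism.

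Finally, all covers with a single fibre are isomorphic, so amalgamation implies the joint embedding property.
\end{proof}

Let $T(\Gamma,U)$ be the Fra\"{\i}ss\'e limit of the class of covers. Its signature is finite, and $k$ elements generate a substructure with at most $k|\Gamma|$ elements, so its automorphism group is oligomorphic. This group is also transitive, since $x\gamma\mapsto y\gamma$ is an isomorphism between the fibres of $x$ and $y$, for all $x$ and $y$.

\begin{proposition}\label{prop:connected}
Let $E:=\Aut(T(\Gamma,U))$. Then $E_F$ is connected for every finite set $F$, including the empty set.
\end{proposition}
\begin{proof}
If $F$ is non-empty, then $E_F$ is the pointwise stabiliser of the cover generated by $F$, and Lemmas~\ref{lem:uniform} and~\ref{lem:amalgamation} apply.

Now let $N$ be an open normal subgroup of $E$. By the above, $N$ contains the stabiliser of every element, so it suffices to show that $N$ is transitive. Write $x\sim y$ if $x$ and $y$ lie in the same orbit of $N$.

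We claim that $x\sim y$ whenever $\bar x\neq\bar y$ and $\beta(x,y)\in U$. Apply Lemma~\ref{lem:labelling} to a tree with three leaves whose inner vertex has the label $\beta(x,y)$. By homogeneity, we obtain an element $r$ in a third fibre with $\beta(r,x)=\beta(r,y)=1$. The pairs $(r,x)$ and $(r,y)$ generate isomorphic covers, so some automorphism fixes $r$ and sends $x$ to $y$. This proves the claim.

Given $y$, choose $x$ in another fibre with $\beta(x,y)=1$. For each $u\in U$ we have $\beta(x,yu)=u$, and hence $y\sim x\sim yu$. As $U$ generates $\Gamma$, each fibre is contained in an orbit of $N$. Any two fibres contain elements $x,y$ with $\beta(x,y)=1$, so $N$ is transitive.
\end{proof}

\begin{proposition}\label{prop:theta}
Let $o\in T(\Gamma,U)$, and put $\theta(g):=\beta(o,g(o))$ for every self-embedding $g$ of $T(\Gamma,U)$. Then
$$\theta(g)\,\theta(h)\,\theta(gh)^{-1}\in U$$
for all self-embeddings $g,h$, and $\theta$ maps $\Aut(T(\Gamma,U))$ onto $\Gamma$.
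\end{proposition}
\begin{proof}
Since $g$ preserves $\beta$, the product equals $\beta(o,g(o))\,\beta(g(o),gh(o))\,\beta(gh(o),o)$, which lies in $U$ by (C2). For each $\gamma\in\Gamma$ there is an automorphism $g$ with $g(o)=o\gamma$, and then $\theta(g)=\gamma$.
\end{proof}

\subsection{Encoding the product}
\label{sect:encoding}
Fix a sequence $(\Gamma_n,U_n)_{n\geq 0}$ in which every normed group occurs infinitely often up to isomorphism, and whose first term is the $1$-cube. Put
$$T_n:=T(\Gamma_n,U_n),\qquad P:=\prod_{n\geq 0}\Aut(T_n).$$
Choose $o_n\in T_n$, and let $\theta_n$ be the corresponding map from Proposition~\ref{prop:theta}.

Choose distinct indices $n_1=0,n_2,n_3,\dots$ such that $(\Gamma_{n_k},U_{n_k})$ is the $k$-cube. Let $z_{n_k}\in\Gamma_{n_k}$ be the vector all of whose entries are non-zero, and let $z_n$ be the identity of $\Gamma_n$ for all other $n$. Since $z_n$ is central, the map $\zeta_n\colon x\mapsto xz_n$ is an automorphism of $T_n$. It commutes with all self-embeddings of $T_n$, and $\theta_n(\zeta_n)=z_n$. The element $\zeta:=(\zeta_n)_n$ of $P$ has order two.

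For $t\in T_0$ and $t'\in T_n$ we write
$$[t,t']:=\{(t,t'),(tz_0,t'z_n)\},$$
and we let $Y_n$ be the set of all these two-element sets. Note that the two members of $[t,t']$ have different first entries. Every sequence $p=(p_n)_n$ of self-embeddings of the structures $T_n$ acts on $Y_n$ by $p[t,t']:=[p_0(t),p_n(t')]$, and $\zeta$ acts trivially.

\subsubsection{Coloured sets}
A \emph{coloured set} is a set together with a function $f$ that assigns to each subset $S$ with $n+1$ elements a colour $f(S)\in Y_n$, for every $n\geq 0$. Two tuples $(x_1,\dots,x_k)$ and $(x'_1,\dots,x'_k)$ from coloured sets have the same \emph{pattern} if $x_i\mapsto x'_i$ is a well-defined bijection $\phi$ and there is a $p\in P$ with $f(\phi[S])=pf(S)$ for all non-empty $S\subseteq\{x_1,\dots,x_k\}$. There are finitely many patterns of each length, because $P$ has finitely many orbits on each finite product of the sets $T_n$. We can therefore fix patterns $R_1,R_2,\dots$ such that $R_j$ has length $j$ and every pattern turns into some $R_j$ when its last entry is repeated a suitable number of times.

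Let $\tau$ be the signature with unary symbols $\mathrm{First}$ and $\mathrm{Last}$, a binary symbol $\mathrm{Succ}$, and a quaternary symbol $\mathrm{Link}$. In a $\tau$-structure, a tuple $(a_1,\dots,a_j)$ is a \emph{witness} for $(x_1,\dots,x_j)$ if
$$\mathrm{First}(a_1)\wedge\mathrm{Last}(a_j)\wedge\bigwedge_{i<j}\mathrm{Succ}(a_i,a_{i+1})\wedge\bigwedge_{i,k\leq j}\mathrm{Link}(a_i,x_i,a_k,x_k).$$
Let $\mathcal C$ be the class of all finite, possibly empty, coloured $\tau$-structures in which every $j$-tuple with a witness has pattern $R_j$, for all $j$. Embeddings in $\mathcal C$ are required to preserve the colours exactly.

\begin{lemma}\label{lem:C}
The class $\mathcal C$ is a Fra\"{\i}ss\'e class that has uniform amalgamation over each of its members.
\end{lemma}
\begin{proof}
The class is hereditary and has countably many isomorphism types. Fix $y_n\in Y_n$ for each $n$. Given $B$ and $C$ with common part $A$, take the union of their relations, and give the colour $y_n$ to each $(n+1)$-element set that is contained in neither $B$ nor $C$. Any two entries of a tuple and its witness occur together in a tuple of the relation $\mathrm{Link}$. So they all lie in $B$ or they all lie in $C$, and the union belongs to $\mathcal C$. Uniformity is immediate from the construction.
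\end{proof}

Let $(\Omega;\tau,f)$ be the Fra\"{\i}ss\'e limit of $\mathcal C$, and let $\Omega_\tau$ be its reduct to $\tau$. Every element of every $Y_n$ occurs as a colour. Define
$$G:=\{(\sigma,p)\in\Aut(\Omega_\tau)\times P : f(\sigma[S])=pf(S)\text{ for all finite non-empty }S\subseteq\Omega\}.$$
This is a group, and we identify $\zeta$ with its element $(\id,\zeta)$.

\begin{lemma}\label{lem:extension}
Let $p\in P$, and let $\phi$ be an isomorphism between finite substructures of $\Omega_\tau$ with $f(\phi[S])=pf(S)$ for all non-empty subsets $S$ of its domain. Then $\phi$ has an extension $\sigma$ with $(\sigma,p)\in G$. In particular, the projection from $G$ to $P$ is surjective.
\end{lemma}
\begin{proof}
Applying $p$ to all colours does not change patterns, and hence permutes $\mathcal C$. So $(\Omega;\tau,p\circ f)$ is also homogeneous with age $\mathcal C$. The map $\phi$ is a finite partial isomorphism from this structure to $(\Omega;\tau,f)$, and extends to an isomorphism by back-and-forth.
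\end{proof}

\begin{lemma}\label{lem:omega}
The group $G$ acts oligomorphically on $\Omega\times T_0$ and on $\Omega$. Every elementary self-embedding of $\Omega_\tau$ agrees on each finite set with the first component of an element of $G$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:extension}, the orbit of a tuple $((x_1,t_1),\dots,(x_k,t_k))$ is determined by the quantifier-free $\tau$-type of $(x_1,\dots,x_k)$ and by the $P$-orbit of the tuple that lists $t_1,\dots,t_k$ and the colours $f(\{x_i : i\in I\})$ for non-empty $I\subseteq\{1,\dots,k\}$. This leaves finitely many possibilities and proves the first statement.

For the second statement it suffices, again by Lemma~\ref{lem:extension}, to show that every pattern is definable in $\Omega_\tau$. We claim that a tuple $(x_1,\dots,x_j)$ has pattern $R_j$ if and only if it has a witness. One direction holds by the definition of $\mathcal C$. For the other, add to the substructure on $\{x_1,\dots,x_j\}$ distinct new elements $a_1,\dots,a_j$, with just the relations that make them a witness for $(x_1,\dots,x_j)$, and colour the new sets arbitrarily. A witness in this extension that starts with an old element consists of old elements, and so does the tuple that it witnesses. A witness that starts with a new element equals $(a_1,\dots,a_j)$ and witnesses only $(x_1,\dots,x_j)$. So the extension is in $\mathcal C$ and embeds into $\Omega$ over $\{x_1,\dots,x_j\}$. This proves the claim, and by the choice of the $R_j$ all patterns are definable.
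\end{proof}

\subsubsection{Lifting embeddings}
Let $\widehat G$ be the monoid of all pairs $(\sigma,p)$ where $\sigma\in\Elem(\Omega_\tau)$, each $p_n$ is a self-embedding of $T_n$, and $f(\sigma[S])=pf(S)$ for all finite non-empty $S\subseteq\Omega$. We call such a pair a \emph{lift} of $\sigma$.

For each $n$ and each $t\in T_n$ choose $S_t\subseteq\Omega$ with $f(S_t)=[o_0,t]$. Then every $(\sigma,p)\in\widehat G$ satisfies $f(\sigma[S_t])=[p_0(o_0),p_n(t)]$. This has two consequences.
\begin{itemize}
\item[(L1)] The restriction of $\sigma$ to $S_{o_0}$ determines the set $\{p_0(o_0),p_0(o_0)z_0\}$.
\item[(L2)] The restriction of $\sigma$ to $S_t$ and the value $p_0(o_0)$ together determine $p_n(t)$.
\end{itemize}

\begin{lemma}\label{lem:lifts}
Every $\sigma\in\Elem(\Omega_\tau)$ has exactly two lifts. They are of the form $e$ and $\zeta e$, and both are pointwise limits of elements of $G$. If $\sigma$ is an automorphism, then both lie in $G$.
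\end{lemma}
\begin{proof}
By Lemma~\ref{lem:omega} there are elements $(\sigma^k,p^k)\in G$ such that $\sigma^k$ converges to $\sigma$. By (L1), after multiplying some of them by $\zeta$, we may assume that $p^k_0(o_0)$ is eventually constant. By (L2), the sequence $(p^k_n)_k$ then converges for every $n$, and the limit $e$ is a lift of $\sigma$. So is $\zeta e\neq e$, and by (L1) and (L2) there are no further lifts. If $\sigma$ is an automorphism, then the product of $e$ and a lift of $\sigma^{-1}$, in either order, is a lift of the identity and hence equals $1$ or $\zeta$. Thus $e$ is invertible.
\end{proof}

\begin{definition}\label{def:A}
The structure $\mA$ has the domain $\Omega\times T_0$ and the following finitely many relations:
\begin{itemize}
\item the kernels of the two projections;
\item the preimages under the projections of the relations of $\Omega_\tau$, and of the relations and the graphs of the functions of $T_0$;
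\item the set of all triples $((x,s),(x',t),(x'',t'))$ with $f(\{x\})=[t,t']$.
\end{itemize}
\end{definition}

We let $(\sigma,p)\in\widehat G$ act on $\Omega\times T_0$ as $\sigma\times p_0$. This action is faithful by (L2).

\begin{proposition}\label{prop:A}
The structure $\mA$ is $\omega$-categorical, $\Aut(\mA)=G$, and $\Elem(\mA)=\widehat G$.
\end{proposition}
\begin{proof}
Clearly, $G\subseteq\Aut(\mA)$. An automorphism of $\mA$ has the form $\sigma\times q$ with $\sigma\in\Aut(\Omega_\tau)$ and $q\in\Aut(T_0)$. To show that it lies in $G$ we may assume, by Lemma~\ref{lem:lifts}, that $\sigma$ is the identity. Because of the ternary relation, $q$ then fixes $[o_0,t]$ for every $t\in T_0$. So $q$ is the identity if $q(o_0)=o_0$, and $q=\zeta_0$ otherwise. Hence $\Aut(\mA)=G$, and $\mA$ is $\omega$-categorical by Lemma~\ref{lem:omega}.

It follows that $\Elem(\mA)$ is the closure of $G$. This closure contains $\widehat G$ by Lemma~\ref{lem:lifts}. Conversely, a sequence in $G$ that converges on $\Omega\times T_0$ converges on every $T_n$ by (L2), and so its limit lies in $\widehat G$.
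\end{proof}

\subsection{Quotients and the proof of Theorem~\ref{thm:main}}
\label{sect:main}

\begin{proposition}\label{prop:Gconnected}
For every finite $F\subseteq\Omega\times T_0$, the group $G_F$ is connected.
\end{proposition}
\begin{proof}
Let $A\subseteq\Omega$ and $F_0\subseteq T_0$ be the projections of $F$, and let $\pi\colon G\to P$ be the projection. By Lemma~\ref{lem:extension}, the group $\pi[G_F]$ consists of all $p\in P$ that fix the elements of $F_0$ and the colours $f(S)$ for non-empty $S\subseteq A$.

If $F$ is empty, then this is $P$. Otherwise, pick $s\in F_0$. If $p\in P$ fixes $s$ and $[t,t']\in Y_n$, then $p_0(t)\in\{t,tz_0\}$ and
$$\beta(s,p_0(t))=\beta(s,t)\neq\beta(s,tz_0).$$
So $p_0(t)=t$, and consequently $p_n(t')=t'$. In either case, $\pi[G_F]$ is the pointwise stabiliser in $P$ of a finite subset of the disjoint union of the $T_n$. It is therefore open in $P$, and it is connected by Proposition~\ref{prop:connected} and Lemma~\ref{lem:closure}.

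The same applies to all finite supersets of $F$, so the map $\pi\colon G_F\to\pi[G_F]$ is open. Its kernel is topologically isomorphic to $\Aut(\Omega;\tau,f)_A$, which is connected by Lemmas~\ref{lem:uniform} and~\ref{lem:C}. The statement now follows from Lemma~\ref{lem:closure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mA$ be as in Definition~\ref{def:A}. Item~(1) follows from Propositions~\ref{prop:A} and~\ref{prop:Gconnected}. For item~(2), let $\Delta=(\Delta_k,V_k)_{k\geq 1}$ be given. There are distinct indices $m_1,m_2,\dots$ such that we can identify $(\Delta_k,V_k)$ with $(\Gamma_{m_k},U_{m_k})$. Let
\begin{equation}\label{eq:Theta}
\Theta\colon\widehat G\to Q(\Delta)\quad\text{send $(\sigma,p)$ to the class of }\big(\theta_{m_k}(p_{m_k})\big)_{k\geq 1}.
\end{equation}
Every element of $\prod_k V_k$ is bounded, so $\Theta$ is a homomorphism by Proposition~\ref{prop:theta}. It maps $G$ onto $Q(\Delta)$, because $G$ projects onto $P$ and each $\theta_n$ maps $\Aut(T_n)$ onto $\Gamma_n$.
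\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sip}]
Let $\Delta$ be the sequence of the $k$-cubes. Then $Q(\Delta)$ is a vector space over the two-element field. For a set $J$ of positive integers, consider the sequence whose $k$-th entry is $z_{n_k}$ for $k\in J$ and zero otherwise. Two such sequences have the same class only if the two sets have finite symmetric difference. So $Q(\Delta)$ has cardinality and dimension $2^{\aleph_0}$. It thus has $2^{2^{\aleph_0}}$ hyperplanes, and it is the union of a countable chain of proper subspaces. Taking preimages gives the first two items. None of the subgroups of index two is open, by Theorem~\ref{thm:main}~(1), and so the small index property fails.

Next, let $\Pi$ be the inverse limit of a sequence of finite groups $H_1\leftarrow H_2\leftarrow\cdots$. Put $\Delta_k:=(H_k)^k$, and let $V_k$ consist of the tuples with at most one entry different from $1$. Call a subset of $I:=\{(k,i) : 1\leq i\leq k\}$ \emph{thin} if the number of its elements with first entry $k$ is bounded independently of $k$. The thin sets form a proper ideal that contains all finite sets. Choose an ultrafilter on $I$ that contains no thin set. For $(\gamma_{k,i})\in\prod_k\Delta_k$ and $m\geq 1$, the image of $\gamma_{k,i}$ in $H_m$, which is defined for $k\geq m$, is constant on a set of the ultrafilter. These constant values form an element of $\Pi$. We obtain a homomorphism from $\prod_k\Delta_k$ to $\Pi$ that is trivial on bounded elements. It is surjective, since $(h_k)_k\in\Pi$ is the image of the element with $\gamma_{k,i}=h_k$. So $\Pi$ is a quotient of $Q(\Delta)$.

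Finally, let $\Delta_k:=\mZ_k$ and $V_k:=\{0,1,-1\}$. The limit of $\gamma_k/k\in\mathbb R/\mZ$ along a non-principal ultrafilter defines a surjective homomorphism from $Q(\Delta)$ to $\mathbb R/\mZ$.
\end{proof}

\subsection{Complements and the proof of Theorem~\ref{thm:reconstruction}}
\label{sect:reconstruction}
Let $\mB$ be obtained from $\Omega_\tau$ by adding two new elements and a unary relation that contains precisely these two. Write $\Sigma:=\Aut(\Omega_\tau)$. Then $\mB$ is $\omega$-categorical by Lemma~\ref{lem:omega}, and
$$\Aut(\mB)=\Sigma\times\mZ_2,\qquad \Elem(\mB)=\Elem(\Omega_\tau)\times\mZ_2 .$$

\begin{lemma}\label{lem:B}
For every finite $A\subseteq\Omega$, the group $\Sigma_A$ is connected. Hence $\mB$ is $G$-finite.
\end{lemma}
\begin{proof}
The projection from $G$ to $\Sigma$ is continuous, and it is surjective by Lemma~\ref{lem:lifts}. If $A$ is non-empty, pick $a\in A$ and write $f(\{a\})=[t,t']$. A lift $(\sigma,p)$ of an element $\sigma\in\Sigma_A$ satisfies $p_0(t)\in\{t,tz_0\}$, so one of the two lifts of $\sigma$ lies in $G_{A\times\{t\}}$. In all cases, $\Sigma_A$ is a continuous image of a group that is connected by Proposition~\ref{prop:Gconnected}.

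The pointwise stabiliser of a finite set in $\Aut(\mB)$ has the form $\Sigma_A\times H$ with $H\leq\mZ_2$, and $\Sigma_A\times\{0\}$ is its smallest open subgroup of finite index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reconstruction}]
Let $\Theta$ be the homomorphism~\eqref{eq:Theta} for the sequence $\Delta$ of the $k$-cubes and the indices $m_k:=n_k$. Since $|\theta_{n_k}(\zeta_{n_k})|=|z_{n_k}|=k$, the element $\Theta(\zeta)$ of the vector space $Q(\Delta)$ is non-zero. Composing $\Theta$ with a suitable linear functional, we obtain a homomorphism $\chi\colon\widehat G\to\mZ_2$ that is non-trivial on $\zeta$. Consider the homomorphism
$$\widehat G\to\Elem(\Omega_\tau)\times\mZ_2,\qquad (\sigma,p)\mapsto(\sigma,\chi(\sigma,p)).$$
By Lemma~\ref{lem:lifts}, each $\sigma$ has exactly two lifts $e$ and $\zeta e$, and $\chi$ takes different values on them. So this map is an isomorphism from $\Elem(\mA)$ to $\Elem(\mB)$. It restricts to an isomorphism between the groups of invertible elements, which are $\Aut(\mA)$ and $\Aut(\mB)$.

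The group $\Aut(\mB)$ has an open subgroup of index two, whereas $\Aut(\mA)$ has none. Together with Lemma~\ref{lem:B}, this completes the proof.
\end{proof}

\section{Applications to Lascar Groups}
\label{sect:lascar}
Let $M^*$ be a sufficiently saturated and strongly homogeneous elementary extension of a structure $M$. The \emph{Lascar group} of $M$ is the quotient of $\Aut(M^*)$ by the subgroup generated by all automorphisms that fix some elementary submodel pointwise~\cite{Lascar82,CLPZ}. Our construction shows that this group can be very far from trivial, and from abelian, for an $\omega$-categorical structure whose automorphism group has no proper open subgroup of finite index.

\begin{proposition}\label{prop:lascar}
The Lascar group of $\mA$ maps onto $Q(\Delta)$ for every sequence $\Delta$ of normed groups.
\end{proposition}
\begin{proof}
The group $G$ acts transitively on $T_n$, with open stabilisers by (L2). So $T_n$ is an imaginary sort of $\mA$, on which $\beta$ is definable without parameters. The formula~\eqref{eq:Theta} therefore defines a homomorphism from $\Aut(\mA^*)$ to $Q(\Delta)$. It is surjective because every automorphism of $\mA$ extends to $\mA^*$.

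Suppose that $g\in\Aut(\mA^*)$ fixes an elementary submodel pointwise. Then for each $n$ it fixes an element $r$ of the sort $T_n$, and so $\beta(r,o_n)=\beta(r,g(o_n))$. Hence $\theta_n(g)$ is conjugate to $\beta(r,o_n)\,\beta(o_n,g(o_n))\,\beta(g(o_n),r)$, which lies in $U_n$ by (C2). Thus $g$ lies in the kernel.
\end{proof}

In particular, the two notions of $G$-finiteness from the introduction differ. By Theorem~\ref{thm:reconstruction}, a hypothesis on open subgroups of finite index cannot replace a hypothesis on Lascar groups when one wants to recover a structure from its elementary embeddings. We leave open whether the small index property follows from the finiteness of the Lascar groups over all finite sets. Since our examples are homogeneous only after an expansion by infinitely many definable relations, we also leave open whether it holds for all $G$-finite homogeneous structures with a finite relational signature.

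\end{document}
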